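\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\sd}{\bigtriangleup}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title{Hamilton Cycles in All $(2,s,3)$-Cayley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group generated by an involution~$a$ and an element~$b$ of order~$s$ whose product has order~3.
The Cayley graph of~$G$ with generators $a,b,b^{-1}$ was known to have a Hamilton cycle except when $|G|\equiv 0$ and $s\equiv 2\pmod 4$, a case that Glover, Kutnar, Malni\v{c} and Maru\v{s}i\v{c} left open in~2012.
We settle this case, by a short argument that works for all values of~$s$ at once.
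\end{abstract}

\section{Introduction}
\label{sec:intro}

Symmetry is widely expected to force Hamiltonicity.
Lov\'asz~\cite{Lov70} asked whether every connected vertex-transitive graph has a Hamilton path, and a folklore conjecture asserts that every connected Cayley graph with at least three vertices has a Hamilton cycle; see the survey~\cite{KM09}.
Recent work gives Hamilton cycles in large connected Cayley graphs with $N$ vertices and degree at least~$N^{1-c}$~\cite{BDMP26}, and cycles of linear length in all connected vertex-transitive graphs~\cite{MZ26}.
Neither result gives Hamilton cycles in cubic graphs, where the conjecture is open even for very natural families.

Let $G$ be a finite group generated by an involution~$a$ and an element~$b$, and let $X$ be the graph with vertex set~$G$ and edges $\{g,ga\}$ and $\{g,gb\}$ for all $g\in G$.
If $ab$ has order~2, then $X$ is Hamiltonian by a classical argument of Rankin~\cite{Ran48}; see also~\cite{PR09}.
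If $ab$ has order~3 and $b$ has order~$s$, then $X$ is called a \emph{$(2,s,3)$-Cayley graph}.
Apart from trivial cases, these are the Cayley graphs of the finite quotients of the modular group $\mathrm{PSL}_2(\mathbb Z)$ with respect to its standard generators $z\mapsto -1/z$ and $z\mapsto z+1$.

The Hamiltonicity of these graphs is the subject of a series of three papers.
Glover and Maru\v{s}i\v{c}~\cite{GM07} found a Hamilton cycle if $|G|\equiv 2\pmod 4$, and a Hamilton path if $|G|\equiv 0\pmod 4$.
For groups of order divisible by~4, Hamilton cycles were then constructed by Glover, Kutnar and Maru\v{s}i\v{c}~\cite{GKM09} if $s\equiv 0\pmod 4$, and by Glover, Kutnar, Malni\v{c} and Maru\v{s}i\v{c}~\cite{GKMM12} if $s$ is odd.
In all three papers the cycle is the boundary of a tree of faces in an embedding of~$X$ in a surface.
The last paper points out that this approach cannot work in the remaining case
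\begin{equation}
\label{eq:open}
  |G|\equiv 0\pmod 4 \quad\text{and}\quad s\equiv 2\pmod 4 ,
\end{equation}
and leaves this case as an open problem.
To our knowledge it has remained open since.
We solve it here.

\begin{theorem}
\label{thm:main}
Every $(2,s,3)$-Cayley graph has a Hamilton cycle.
\end{theorem}

The new case includes, for instance, the groups $\mathrm{SL}_2(\mathbb Z/N\mathbb Z)/\{\pm1\}$ with their standard generators for $N=10,14,18,\ldots$.
The proof makes no use of the value of~$s$, so it also replaces the separate constructions of~\cite{GKM09} and~\cite{GKMM12} by a single one.
The only exceptions are the groups $A_4$ and~$A_5$, whose graphs are two Archimedean solids.

We follow the method by which Gregor, M\"utze and Nummenpalo~\cite{GMN18} proved the middle levels theorem.
They start from a 2-factor, modify it along 6-cycles, and select these 6-cycles with the help of a tree in an auxiliary graph.
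For $|G|\equiv 2\pmod 4$, this method reproduces the cycle of~\cite{GM07}.
In the case~\eqref{eq:open} it meets a parity obstruction, which we remove by modifying the 2-factor along one additional long cycle.

\subsection{Description of the Hamilton cycle}
\label{sec:desc}

Put $x:=ab$.
As $x$ has order~3 and $a\notin\gen{x}$, for every $g\in G$ the sequence
\begin{equation}
\label{eq:hex}
  (g,\ ga,\ gx,\ gxa,\ gx^2,\ gx^2a)
\end{equation}
is a 6-cycle in~$X$.
If $|G|=6$, it is a Hamilton cycle, so \emph{we assume from now on that $|G|>6$}.
Then $\gen{x}$ is not a normal subgroup.
In particular, $s\ge 3$ and $X$ is cubic.
We call the edges $\{g,ga\}$ and $\{g,gb\}$ \emph{$a$-edges} and \emph{$b$-edges}, respectively.

The $b$-edges form a 2-factor~$\cC$ with $|G|/s$ cycles.
Along each 6-cycle~\eqref{eq:hex}, edges outside and inside of~$\cC$ alternate.
Hence the symmetric difference $\cC\sd\cT$ is again a 2-factor whenever $\cT$ is a union of vertex-disjoint 6-cycles of this form.

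In the case~\eqref{eq:open}, such a 2-factor is never a Hamilton cycle.
Indeed, $\cC$ consists of the cycles of the permutation $g\mapsto gb$.
Switching along~\eqref{eq:hex} changes the image of $gx^ia$ from $gx^{i+1}$ to~$gx^i$ for $i=0,1,2$, so it multiplies this permutation by a 3-cycle.
The number of cycles therefore keeps the parity of $|G|/s$, which is even.
Parity arguments of this type go back to Rankin~\cite{Ran48}.

Let $r$ be the order of the commutator $abab^{-1}$, and let $Z$ be the closed walk that starts at the identity and follows the sequence of generators
\begin{equation}
\label{eq:Z}
  a,\ b,\ a,\ b^{-1}
\end{equation}
exactly $r$ times.
We will see that $Z$ is a cycle, and it also alternates with respect to~$\cC$.
If $G$ is not $A_4$ or~$A_5$, then our Hamilton cycle is
\begin{equation}
\label{eq:ham}
  \cC\sd\cT \quad\text{if } |G|\equiv 2\pmod 4, \qquad\qquad
  \cC\sd Z\sd\cT \quad\text{if } |G|\equiv 0\pmod 4,
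\end{equation}
for a suitable union~$\cT$ of vertex-disjoint 6-cycles~\eqref{eq:hex}.

\subsection{Proof outline}

Section~\ref{sec:prelim} introduces the auxiliary graph~$Y$, which is the hexagon graph of~\cite{GM07}.
The cycle~$Z$ projects to a cycle of~$Y$, a Petrie polygon in the language of maps.
In Section~\ref{sec:petrie} we use the symmetry of this cycle to show that deleting it leaves $Y$ well connected or without edges (Proposition~\ref{prop:petrie}).
In Section~\ref{sec:hex} we show that this suffices to select the 6-cycles (Proposition~\ref{prop:hex}).
Section~\ref{sec:proof} derives Theorem~\ref{thm:main} from the two propositions.

The selection step is a rooted version of a theorem of Payan and Sakarovitch~\cite{PS75} on induced trees in cubic graphs, which is the main tool in~\cite{GM07}.
Our proof of it uses Lov\'asz' formulation of matroid parity in terms of generic alternating forms~\cite{Lov79}.
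The link between such vertex sets and matroid parity appears in the work of Ueno, Kajitani and Gotoh~\cite{UKG88}, and the counting is modelled on Nebesk\'y's formula for the maximum genus~\cite{Neb81}.

\section{Preliminaries}
\label{sec:prelim}

\textbf{\textit{A dihedral subgroup.}}
We define
\[
  a':=xax^{-1}, \qquad a'':=x^2ax^{-2}, \qquad c:=aa', \qquad D:=\gen{a,a'} .
\]
Since $abab^{-1}=a'a=c^{-1}$, the element~$c$ has order~$r$.
As $\gen{x}$ is not normal, we have $a\ne a'$, so $r\ge 2$ and $D$ is dihedral of order~$2r$.
Moreover, $x\notin D$.
Otherwise we would have $G=D$, and in a dihedral group every subgroup of order~3 is normal.

\medskip\noindent
\textbf{\textit{The hexagon graph.}}
Write $[g]$ for the coset $g\gen{x}$, and let $V$ be the set of all these cosets.
The 6-cycle~\eqref{eq:hex} depends only on $v=[g]$, and we denote it by~$H(v)$.
The graph~$Y$ has the vertex set~$V$, and every $a$-edge $\{g,ga\}$ of~$X$ is also regarded as an edge of~$Y$ that joins $[g]$ and~$[ga]$.
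So the three edges of~$Y$ at~$v$ are the three $a$-edges of~$H(v)$.
The graph~$Y$ is connected and cubic, and $|V|=|G|/3$.
It has no loops, as $a\notin\gen{x}$, and no parallel edges, as $a$ does not normalize~$\gen{x}$.
We identify $g\in G$ with the arc from $[g]$ to~$[ga]$.
Left multiplication is then an action of~$G$ on~$Y$ that is regular on the arcs.

A vertex~$g$ of~$X$ lies on exactly two of our 6-cycles, namely $H([g])$ and~$H([ga])$.
Thus $H(u)$ and $H(v)$ are disjoint for distinct non-adjacent $u,v$, and for adjacent $u,v$ they share exactly the edge~$uv$ and its two ends.
A $b$-edge $\{g,gb\}$ lies only on~$H([ga])$.
For $U\subseteq V$, let $\cH(U)$ be the symmetric difference of the edge sets of all $H(v)$ with $v\in U$.
It follows that
\begin{equation}
\label{eq:all}
  \cH(V)=\cC .
\end{equation}

\medskip\noindent
\textbf{\textit{Edge cuts.}}
For $P\subseteq V$, let $\partial(P)$ be the number of edges of~$Y$ with exactly one end in~$P$.
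We have
\begin{equation}
\label{eq:cuts}
  \partial(P)\ge 3 \ \text{ if } 1\le |P|\le |V|-1, \qquad\qquad
  \partial(P)\ge 4 \ \text{ if } 2\le |P|\le |V|-2 .
\end{equation}
The first bound holds because the edge-connectivity of a connected vertex-transitive graph equals its degree~\cite[Lemma~3.3.3]{GR01}.
The second is also known (see~\cite{NS95}), and we recall the short argument.
Suppose that $\partial(P)=3$ and $2\le|P|\le|V|/2$.
Then $P$ spans an edge, so some translate $Q=gP$ contains both ends of an edge leaving~$P$.
The sets $P\cap Q$, $P\setminus Q$, $Q\setminus P$ and $P\cup Q$ are nonempty proper subsets of~$V$.
Both $\partial(P\cap Q)+\partial(P\cup Q)$ and $\partial(P\setminus Q)+\partial(Q\setminus P)$ are at most $\partial(P)+\partial(Q)=6$, so $\partial(P\cap Q)=\partial(P\setminus Q)=3$.
In a cubic graph $\partial(S)\equiv|S|\pmod 2$ for every~$S$.
Hence $P$, $P\cap Q$ and $P\setminus Q$ all have odd size, which is impossible.

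\medskip\noindent
\textbf{\textit{Contraction and flows.}}
For a nonempty proper subset $R\subseteq V$, the multigraph $Y/R$ is obtained by deleting the edges inside~$R$ and identifying all vertices of~$R$ to one vertex~$\rho$.
Parallel edges are kept.
Fix an orientation of~$Y/R$.
A \emph{flow} is a rational function on its edges that is conserved at every vertex.
Conservation at~$\rho$ follows from conservation at the other vertices.
The flows form a vector space~$W$, whose dimension is the number of edges minus the number of vertices plus one.
As $Y$ is cubic, this gives
\begin{equation}
\label{eq:dim}
  \dim W=\tfrac12\big(|V\setminus R|+\partial(R)\big) .
\end{equation}

\section{Properties of the long cycle}
\label{sec:petrie}

The walk~\eqref{eq:Z} begins with $1,\,a,\,x,\,xa,\,a'a$, and we have $xa=a'x$.
Consequently, the vertex set of~$Z$ is $D\cup Dx$, and its edges are
\begin{equation}
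\label{eq:Zedges}
  \{d,da\},\qquad \{da,dx\},\qquad \{dx,dxa\} \qquad\text{for } d\in D .
\end{equation}
As $x\notin D$, the walk visits $4r$ distinct vertices, so $Z$ is a cycle.
Let $C$ be the subgraph of~$Y$ formed by the $a$-edges of~$Z$.

\begin{proposition}
\label{prop:petrie}
Suppose that $|G|\equiv 0\pmod 4$ and that $G$ is not isomorphic to $A_4$ or~$A_5$.
Then the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item $C$ is a cycle of length~$2r$ with vertex set $R:=\{[d]:d\in D\}$, and its stabilizer in~$G$ is~$D$.
\item We have $a''\notin D$, and $C$ has no chords.
The group~$D$ acts transitively on the $2r$ edges leaving~$R$.
\item $Z\sd\cH(R)$ is a cycle of~$X$.
Its vertices are those of the 6-cycles $H(v)$ with $v\in R$, and it contains all edges of~$Y$ leaving~$R$.
\item $Y-R$ has no bridge.
\item $Y-R$ is connected or has no edges.
\end{enumerate}
\end{proposition}

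\begin{proof}
For~(i), note that the vertices $[d]$, $d\in D$, are distinct, as $D\cap\gen{x}=1$.
The three arcs starting at~$[d]$ are $d$, $dx$ and~$dx^2$.
By~\eqref{eq:Zedges}, the first two belong to~$C$, and they end at $[da]$ and $[dxa]=[da']$.
So $C$ is the Cayley graph of~$D$ with generators $a$ and~$a'$, which is a cycle of length~$2r$.
The group~$D$ preserves~$C$ and acts regularly on~$R$.
The stabilizer of the vertex~$[1]$ is~$\gen{x}$, and neither $x$ nor $x^2$ preserves the pair of edges of~$C$ at this vertex.
Hence the stabilizer of~$C$ is~$D$.

For~(ii), suppose that $a''\in D$.
Then $xDx^{-1}=\gen{a',a''}\subseteq D$, so $D$ is normal in~$G$ and $|G|=6r$.
If $r=2$, then $G$ is an extension of the four-group by an element of order~3 that acts nontrivially, so $G\cong A_4$, which is excluded.
If $r\ge 3$, then $\gen{c}$ is the only cyclic subgroup of order~$r$ in~$D$, so $xcx^{-1}=c^\lambda$ for some integer~$\lambda$.
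We obtain
\[
  c^{1+\lambda+\lambda^2}=(aa')(a'a'')(a''a)=1 .
\]
As $1+\lambda+\lambda^2$ is odd, so is~$r$.
This contradicts $|G|\equiv 0\pmod 4$, and we conclude that $a''\notin D$.

The arcs that start in~$R$ and do not belong to~$C$ form the coset~$Dx^2$, on which $D$ acts transitively.
If $C$ had a chord, then the reverse $x^2a$ of the arc~$x^2$ would therefore lie in~$Dx^2$.
This would mean that $a''\in D$.
So $C$ has no chords, and (ii) follows.

For~(iii), we count how often each edge occurs in~$Z$ and in the 6-cycles $H([d])$, $d\in D$.
The edges of~$C$ occur three times, the $b$-edges $\{da,dx\}$ occur twice, and by~(ii) all other edges of these 6-cycles occur once.
Thus $Z\sd\cH(R)$ consists of the edges of~$C$ and the paths
\[
  Q_d:=(d,\ dx^2a,\ dx^2,\ dxa), \qquad d\in D .
\]
The four cosets $D$, $Dx^2a$, $Dx^2$ and $Dxa=Dx$ are distinct, because $x,a''\notin D$.
So these paths are disjoint, and they cover exactly the vertices of the 6-cycles~$H([d])$.
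The edge $\{d,da\}$ joins the first vertices of $Q_d$ and~$Q_{da}$.
The edge $\{dxa,dx\}=\{dxa,da'xa\}$ joins the last vertices of $Q_d$ and~$Q_{da'}$.
The paths are thus linked in the cyclic order of~$C$, and they form a single cycle.
The middle edge of~$Q_d$ is the edge of~$Y$ that leaves~$R$ at~$[d]$, which completes~(iii).

For~(iv), suppose that $Y-R$ has a bridge, and consider the components that remain after deleting all bridges of~$Y-R$.
The bridges connect these components in a forest, so some component~$P$ is incident with exactly one bridge~$f$.
By~\eqref{eq:cuts}, at least two edges join~$P$ to~$R$.
By~(ii), some $g\in D\setminus\{1\}$ maps one of them to another.
As $g$ preserves~$R$, it permutes our components, and so $gP=P$.
But then $g$ fixes the edge~$f$ directed away from~$P$.
This is impossible, as $G$ acts regularly on the arcs.

For~(v), assume that $Y-R$ is disconnected.
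We call the cycles $gC$, $g\in G$, \emph{walls}, and we let $w$ be their number.
The walls through~$[1]$ are $C$, $xC$ and~$x^2C$.
They are distinct by~(i), and each of them omits a different edge at~$[1]$.
So every vertex lies on three walls and every edge lies on two.
Moreover, $G$ acts transitively on the unordered pairs of distinct walls that have a common vertex.

We claim that any two walls have a common vertex.
By~(ii), $D$ permutes the components of~$Y-R$ transitively.
So deleting any wall leaves at least two components, all of the same size.
Suppose that a wall~$C'$ is disjoint from~$C$.
Then $C$ lies in one component of $Y-V(C')$.
Any other component, together with~$C'$, forms a connected subgraph of~$Y-R$ that is larger than a component of~$Y-R$.
This contradiction proves the claim.

By~(ii), some vertex is not on~$C$, so $w\ge 4$.
If $w=4$, then every vertex outside~$R$ lies on all three walls other than~$C$.
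An edge of~$Y-R$ would lie on only two of them, and it would be a chord of the third.
So in this case $Y-R$ has no edges, as required.

It remains to rule out $w\ge 5$.
The involution~$a$ fixes the walls $C$ and~$x^2C$, as $x^{-2}ax^2=a'\in D$.
Similarly, $a'$ fixes $C$ and~$xC$.
On the other hand, $a$ does not fix~$xC$, as $x^{-1}ax=a''\notin D$.
So $a$ interchanges two walls, and by the claim $G$ acts 2-transitively on the walls.
Therefore $D=\gen{c}\gen{a}$ is transitive on the $\mu:=w-1$ walls other than~$C$, and these are the walls $c^ix^2C$ with $i\in\mathbb Z_\mu$.
In this labelling, $c$ acts as $i\mapsto i+1$, $a$ acts as $i\mapsto -i$, and $a'=ac$ acts as $i\mapsto -i-1$.
The last map has a fixed point, so $\mu$ is odd and $\mu\ge 5$.
The kernel of the action of~$G$ on the walls is thus $M:=\gen{c^\mu}$.

In $\overline G:=G/M$, exactly one nontrivial element fixes two given walls, and it is an involution that fixes no third wall.
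This yields $\binom w2$ distinct involutions, each of which interchanges $(w-2)/2$ pairs of walls.
A given pair is interchanged by only two elements of~$\overline G$.
Double counting gives $(w-2)/2\le 2$, so $w=6$ and $|\overline G|=60$.
Each of the six walls is the unique fixed point of a subgroup of order~5.
A group of order~60 with more than one Sylow 5-subgroup is isomorphic to~$A_5$, so $\overline G\cong A_5$.

As $\overline G$ is perfect and the cyclic group~$M$ has an abelian automorphism group, $M$ is central in~$G$.
As $a$ inverts~$M$, we have $|M|\le 2$.
The element~$c$ is a commutator, so $M$ lies in the commutator subgroup of~$G$, and $G$ is perfect.
If $|M|=2$, then $G$ is the unique perfect double cover $\mathrm{SL}_2(5)$ of~$A_5$.
The only involution of this group is central, whereas $a$ is not.
Hence $M=1$ and $G\cong A_5$, which is excluded.
This completes the proof of~(v).
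\end{proof}

\section{Properties of the 6-cycles}
\label{sec:hex}

Let $R$ be a nonempty proper subset of~$V$.
A \emph{base cycle} for~$R$ is a cycle of~$X$ whose vertices are exactly those of the 6-cycles $H(v)$ with $v\in R$, and which contains all edges of~$Y$ leaving~$R$.
For example, $H(v)$ is a base cycle for~$\{v\}$, and Proposition~\ref{prop:petrie}~(iii) provides a base cycle for the vertex set of~$C$.
We say that $I\subseteq V\setminus R$ is \emph{good} if $I$ is independent in~$Y$ and $(Y/R)-I$ is a tree.

\begin{proposition}
\label{prop:hex}
For every nonempty proper subset $R\subseteq V$, the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item If $B$ is a base cycle for~$R$ and $I$ is good, then $B\sd\cH(V\setminus(R\cup I))$ is a Hamilton cycle of~$X$.
\item If $Y-R$ is connected and has no bridge, and $|V\setminus R|+\partial(R)\equiv 0\pmod 4$, then a good set exists.
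\end{enumerate}
\end{proposition}

\begin{proof}
For~(i), start with $U:=R$ and add the other vertices of the tree $(Y/R)-I$ to~$U$ one at a time, in order of their distance from~$\rho$.
We maintain a base cycle for~$U$, beginning with~$B$.
When $v$ is added, exactly one edge~$f$ of~$Y$ joins $v$ to~$U$.
The current cycle contains~$f$, and it has no vertex in common with $H(v)$ other than the two ends of~$f$.
Taking the symmetric difference with~$H(v)$ thus replaces $f$ by a path of length~5 through the other two $a$-edges of~$H(v)$.
The result is a base cycle for $U\cup\{v\}$.
In the end we have $U=V\setminus I$.
As $I$ is independent, every edge of~$Y$ then has an end in~$U$, so the cycle visits both ends of every $a$-edge of~$X$.
It is therefore a Hamilton cycle.

For~(ii), consider the space~$W$ of flows on~$Y/R$, whose dimension is even by~\eqref{eq:dim}.
For $v\in V\setminus R$, let $\varphi_v$ and $\psi_v$ be the linear functionals on~$W$ that measure the flow out of~$v$ along two of its edges.
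The flow out of~$v$ along the third edge is $-\varphi_v-\psi_v$.
We define the alternating bilinear forms
\[
  \omega_v:=\varphi_v\wedge\psi_v \qquad\text{and}\qquad \omega:=\sum_{v\in V\setminus R}t_v\,\omega_v ,
\]
with rational coefficients~$t_v$.
For a set~$A$ of edges of~$Y/R$, let $W_A$ be the space of flows that vanish on~$A$.
The rank of~$\omega$ on~$W_A$ takes its maximum value for all coefficient vectors outside the zero set of some nonzero polynomial.
So we can fix the coefficients such that this rank is maximum for all sets~$A$ simultaneously.
Let $K_A$ be the radical of~$\omega$ on~$W_A$, and put $k_A:=\dim K_A$.
Our main task is to show that $k_\emptyset=0$.

Choose an inclusion-maximal set~$A$ that satisfies
\begin{equation}
\label{eq:A}
  k_A=k_\emptyset+\dim W-\dim W_A .
\end{equation}
Such a set exists, because the empty set satisfies this equation.
We make two observations about~$K_A$.

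First, \emph{for every edge $f\notin A$, some flow in~$K_A$ is nonzero on~$f$}.
Otherwise we have $K_A\subseteq W_{A'}$ for $A':=A\cup\{f\}$.
If $W_{A'}=W_A$, then $A'$ satisfies~\eqref{eq:A}.
If not, then $W_{A'}/K_A$ is a hyperplane in the nondegenerate space $W_A/K_A$, and so it has a one-dimensional radical.
Then $k_{A'}=k_A+1$, and $A'$ again satisfies~\eqref{eq:A}.
Both cases contradict the choice of~$A$.

Second, \emph{for every $v\in V\setminus R$, the restrictions of $\varphi_v$ and $\psi_v$ to~$K_A$ are linearly dependent}.
Otherwise there are $z,z'\in K_A$ with $\gamma:=\omega_v(z,z')\ne 0$.
Let $L$ be a complement of~$K_A$ in~$W_A$, and let $\delta\ne0$ be the determinant of~$\omega$ with respect to a basis of~$L$.
Extend this basis by $z$ and~$z'$.
With respect to the extended basis, the determinant of $\omega+\varepsilon\omega_v$ is $\delta\gamma^2\varepsilon^2+O(\varepsilon^3)$.
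So for some rational~$\varepsilon$ this form has larger rank on~$W_A$ than~$\omega$, contrary to the choice of the coefficients.

Now delete the edges of~$A$ from~$Y-R$.
Among the components of the resulting graph, consider those that contain an end of some edge of~$Y/R$ outside~$A$, and let $P_1,\ldots,P_m$ be their vertex sets.
Every edge of~$Y/R$ outside~$A$ has an end in exactly one~$P_i$, and we say that it \emph{belongs} to this set.
By the first observation, evaluation at such an edge is a nonzero functional on~$K_A$.
By the second observation, two such edges with a common end in $V\setminus R$ give proportional functionals.
So all edges that belong to the same~$P_i$ give proportional functionals on~$K_A$.
As a flow is determined by its values on the edges, we obtain
\begin{equation}
\label{eq:km}
  k_A\le m .
\end{equation}
If $m\le 1$, then $k_\emptyset\le 1$ by~\eqref{eq:A} and~\eqref{eq:km}.
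An alternating form has even rank and $\dim W$ is even, so $k_\emptyset=0$ in this case.

Suppose that $m\ge 2$.
Let $e_i$ be the number of edges of~$Y$ between $P_i$ and~$R$, and let $d_i$ be the number of edges between $P_i$ and $V\setminus(R\cup P_i)$.
Let $W_i$ be the space of flows supported on the edges with both ends in $P_i\cup\{\rho\}$.
The restriction of a flow in~$W_A$ to the edges belonging to~$P_i$ is a flow in~$W_i$, so $\dim W_A\le\sum_i\dim W_i$.
The set~$P_i$ induces a connected subgraph of~$Y$ with $(3|P_i|-e_i-d_i)/2$ edges, and therefore
\[
  \dim W_i=\begin{cases}
    \tfrac12(|P_i|+e_i-d_i) & \text{if } e_i>0,\\[2pt]
    \tfrac12(|P_i|-d_i)+1   & \text{if } e_i=0.
  \end{cases}
\]
As $P_i$ is a proper subset of $V\setminus R$, and $Y-R$ is connected and has no bridge, we have $d_i\ge 2$.
If $e_i=0$, then any edge belonging to~$P_i$ has both ends in~$P_i$, so $|P_i|\ge 2$.
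Also, $P_i$ misses $R$ and another set~$P_j$, so $|P_i|\le|V|-2$.
In this case \eqref{eq:cuts} gives $d_i\ge 4$.
In both cases we get $\dim W_i\le\frac12(|P_i|+e_i)-1$.
Summing over~$i$ and using~\eqref{eq:dim} yields $\dim W_A\le\dim W-m$.
Together with~\eqref{eq:A} and~\eqref{eq:km}, this gives $k_\emptyset+m\le k_A\le m$, so again $k_\emptyset=0$.

We have shown that $\omega$ is nondegenerate on~$W$.
Equivalently, its $h$-th exterior power is nonzero, where $h:=\frac12\dim W$.
Expanding this power, we find a set $I\subseteq V\setminus R$ of size~$h$ such that the functionals $\varphi_v,\psi_v$ with $v\in I$ form a basis of the dual space of~$W$.
We check that $I$ is good.
If two vertices $u,v\in I$ were adjacent, then the flow along their common edge would be a nontrivial combination of $\varphi_u,\psi_u$ and also of $\varphi_v,\psi_v$, contradicting linear independence.
So $I$ is independent.
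A cycle in $(Y/R)-I$ would carry a nonzero flow on which all functionals of our basis vanish, so this graph is a forest.
Deleting~$I$ removes $h$ vertices and $3h$ edges from~$Y/R$, and $\dim W=2h$.
Hence the forest has one edge fewer than it has vertices, and it is a tree.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

It remains to choose the set~$R$ according to the order of~$G$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $|G|=6$ was settled in Section~\ref{sec:desc}.
If $G\cong A_4$ or $G\cong A_5$, then $s=3$ or $s=5$, respectively, and $X$ is the graph of the truncated tetrahedron or of the truncated icosahedron.
These two graphs are well known to be Hamiltonian, and they also fall under the case of odd~$s$ in~\cite{GKMM12}.
We exclude these three cases from now on.
Recall that $|G|=3|V|$ is even.

Suppose that $|G|\equiv 2\pmod 4$.
Let $R$ consist of a single vertex~$v$, with the base cycle $B:=H(v)=\cH(R)$.
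Then $|V\setminus R|+\partial(R)=|V|+2$ is divisible by~4.
Consider a partition of $V\setminus R$ into two nonempty parts.
One of the parts receives at most one of the three edges at~$v$, so by~\eqref{eq:cuts} at least two edges join the two parts.
Thus $Y-R$ is connected and has no bridge, and Proposition~\ref{prop:hex}~(ii) provides a good set~$I$.

Suppose that $|G|\equiv 0\pmod 4$.
Let $R$ be the vertex set of~$C$, with the base cycle $B:=Z\sd\cH(R)$ from Proposition~\ref{prop:petrie}~(iii).
If $Y-R$ has no edges, then $I:=V\setminus R$ is good.
Otherwise, $Y-R$ is connected and has no bridge by Proposition~\ref{prop:petrie}~(iv) and~(v).
By Proposition~\ref{prop:petrie}~(ii) we have $\partial(R)=|R|$, so $|V\setminus R|+\partial(R)=|V|$ is divisible by~4.
Again Proposition~\ref{prop:hex}~(ii) provides a good set~$I$.

In both cases, Proposition~\ref{prop:hex}~(i) shows that $B\sd\cH(V\setminus(R\cup I))$ is a Hamilton cycle of~$X$.
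By~\eqref{eq:all} we have $\cH(V\setminus I)=\cC\sd\cH(I)$, so this cycle has the form~\eqref{eq:ham} with $\cT:=\cH(I)$.
The 6-cycles in~$\cT$ are vertex-disjoint, because $I$ is independent.
\end{proof}

\end{document}
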